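\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem \ref{mainthm}}
\newtheorem*{thmB}{Theorem \ref{vanthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\D{\mathbf{D}^{\mathrm b}}
\def\DD{\mathbf{D}}
\def\Dp{\mathbf{D}^{\mathrm{perf}}}
\def\Dsg{\mathbf{D}_{\mathrm{sg}}}
\def\P{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\O{\mathcal{O}}
\def\B{\mathcal{B}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cI{\mathcal{I}}
\def\cK{\mathcal{K}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\cX{\mathcal{X}}
\newcommand{\kk}{\Bbbk}
\newcommand{\bK}{\overline{K}}
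\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\M}{M}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}

\title{Singular complete intersections and their Kawamata type decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which singular complete intersections of dimension at least $3$ have a Kawamata type semiorthogonal decomposition, with no assumption on the singularities. They are the quadrics and an explicit class of even dimensional intersections of two quadrics. The decompositions come from tilting objects over even Clifford algebras, and the other complete intersections are excluded by deforming them and studying monodromy.
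\end{abstract}

\maketitle

\section{Introduction}

The derived category of a singular variety can sometimes be split into a part that consists of perfect complexes and a part that is described by finite dimensional algebras. Let $X$ be a Gorenstein projective scheme over an algebraically closed field $\kk$ of characteristic $0$. Following Kalck--Pavic--Shinder \cite[Definition 4.1]{kps}, a \textit{Kawamata type semiorthogonal decomposition} (KSOD) of $X$ is a semiorthogonal decomposition (SOD)
\begin{equation}\label{ksod}
\D(X)=\langle \cA,\D(R_1),\dots,\D(R_m)\rangle
\end{equation}
with admissible components, in which $\cA\subset\Dp(X)$ and the $R_i$ are finite dimensional $\kk$-algebras. A tilting object gives a KSOD with $\cA=0$. A smooth variety has the trivial KSOD $\D(X)=\cA$, so the problem is to decide which singular varieties have one.

KSODs are known for chains of projective lines \cite{bur}, for Gorenstein toric surfaces with trivial Brauer group \cite{kks}, and for some nodal del Pezzo threefolds of degree at least $5$ \cite{kawodp,ps,xie}. In the other direction, a KSOD forces $K_{-1}(X)=0$, and this excludes many nodal threefolds \cite{kps}. In this paper we solve the problem for all complete intersections of dimension at least $3$. Their singularities may be arbitrary, and in particular need not be isolated.

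The answer involves one invariant. Let $X$ be a complete intersection of two quadrics, let $\{q_x\}_{x\in\P^1}$ be the pencil of quadratic forms that defines it, and let $\Delta(x)=\det(q_x)$. We set
\begin{equation}\label{mu}
\mu(X)=\sum_{x\,:\,\corank(q_x)\geqslant 2}\ord_x(\Delta).
\end{equation}
Here $\ord_x(0)=\infty$, and the empty sum is $0$.

\begin{thmA}
Let $X$ be a singular complete intersection of dimension $n\geqslant 3$ in a projective space, defined by equations of degree at least $2$. Then $X$ has a Kawamata type semiorthogonal decomposition if and only if

(i) $X$ is a quadric, or

(ii) $n$ is even, $X$ is an intersection of two quadrics, and $\mu(X)\leqslant 3$.

In both cases there are a finite dimensional algebra $R$ and an admissible semiorthogonal decomposition
\[
\D(X)=\langle \O_X(1-\iota),\dots,\O_X(-1),\O_X,\D(R)\rangle,
\]
where $\omega_X\cong\O_X(-\iota)$.
\end{thmA}

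When $\Delta\neq 0$, the condition $\mu(X)\leqslant 3$ says that the Segre symbol of the pencil has at most one round bracket, and that this bracket is $(1,1)$, $(2,1)$ or $(1,1,1)$. When $\Delta=0$, it says that every member of the pencil has corank $1$. In this last case, and in the case of the bracket $(1,1,1)$, the variety $X$ is singular along a curve.

The main difficulty in excluding a KSOD is that nothing is assumed about $\cA$. For a tilting object there is an obstruction in Hochschild homology \cite{bh}, but in (\ref{ksod}) the transcendental part of the cohomology could be carried by $\cA$. We show that for hyperplane sections this cannot happen to the vanishing cohomology.

\begin{thmB}
Let $Y\subset\P^r$ be a smooth projective variety of dimension $n+1\geqslant 2$ that is not contained in a hyperplane. If some singular hyperplane section of $Y$ has a Kawamata type semiorthogonal decomposition, then the vanishing cohomology of every smooth hyperplane section lies in the span of the classes of algebraic cycles. In particular, it is zero if $n$ is odd.
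\end{thmB}

This also applies to varieties that are not complete intersections. For example, a smooth hyperplane section of $\Gr(3,10)$ has $h^{9,11}=1$ by \cite{dv}. Hence the Schubert divisor in $\Gr(3,10)$ has neither a KSOD nor a tilting object, although it is paved by affine spaces.

The key step is to follow the algebras $R_i$ in a deformation of $X$. In a smoothing the monodromy permutes their indecomposable projective modules, and it acts trivially on the algebraic classes that come from $\cA$; see Proposition \ref{perm}. If $X$ is even dimensional and has a single node, a comparison of Cartan determinants shows that this permutation is not trivial, so the vanishing cycle is algebraic. The same proposition excludes intersections of two quadrics with a $D_4$ point, because the eigenvalues of their monodromy are not those of a permutation. For the existence we use Kuznetsov's description of $\D(X)$ by the even Clifford algebra of the pencil. The number $3$ appears because a ternary quadratic form that is linear on $\P^1$ has a discriminant of degree $3$ and an even Clifford algebra with $H^1=0$.

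\subsection{Organization of the paper}
In \S\ref{presec} we replace a KSOD by a sequence of perfect complexes, describe what such a sequence does at a node, and recall what we need about Clifford algebras. In \S\ref{defsec} we deform these sequences and prove Theorem \ref{vanthm}. In \S\ref{geosec} we show that a pencil with $\mu\geqslant 4$ is a limit of pencils of one of two explicit types. In \S\ref{dersec} we exclude these two types, construct tilting objects when $\mu\leqslant 3$, and prove Theorem \ref{mainthm}.

\subsection{Related work}
The obstruction by idempotent completeness of the singularity category is due to \cite{kps}, and Lemma \ref{nodes} is a version of it. Kalck--Klapproth--Pavic \cite{kkp} found local obstructions for isolated hypersurface singularities in odd dimension, and Kalck--Pavic \cite{kp} study cone singularities. Tilting objects on smooth complete intersections are discussed in \cite{gel}.

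Semiorthogonal components of a singular fiber were extended to a smoothing by Kawamata \cite{kawsm}, Tevelev--Urz\'ua \cite{tu} and Kuznetsov--Shinder \cite{ks}. Proposition \ref{deform} follows the same idea, but the generic fiber is allowed to be singular, and we use the result as an obstruction. The universal extension in Lemma \ref{bongartz} goes back to Bongartz \cite{bon} and is used as in \cite[\S3.2]{vdb}. The ideals in Proposition \ref{kronecker} are those that define Addington's spinor sheaves \cite{add}, and Lemma \ref{morita} is the local form of the Morita equivalence in \cite[\S1.8]{abb}.

\subsection{Notations}
The field $\kk$ is algebraically closed of characteristic $0$. We will enlarge it in some proofs, and all statements are made for every such field. We write $\Lambda=\kk[[t]]$ and $K=\kk((t))$, and we fix an algebraic closure $\bK$ of $K$.

For a scheme $X$ we denote by $\DD(X)$, $\D(X)$ and $\Dp(X)$ the derived category of quasi-coherent sheaves and its subcategories of bounded coherent and of perfect complexes. The singularity category is $\Dsg(X)=\D(X)/\Dp(X)$. The Grothendieck groups of $\Dp(X)$ and $\D(X)$ are $K_0(X)$ and $G_0(X)$. We use the same notation for right modules over algebras and sheaves of algebras. Pull-backs, push-forwards and tensor products of complexes are derived.

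Cohomology is $\ell$-adic, and Tate twists are trivialized. We put $H(X)=\bigoplus_p H^{2p}(X,\QQ_\ell)$. If $X$ is smooth and projective over an algebraically closed field, then $H_{\alg}(X)\subset H(X)$ is the span of the cycle classes, or equivalently of the Chern characters.

\section{Preliminaries}\label{presec}

\subsection{Absorbing sequences}
Let $X$ be flat and projective over $\kk$ or over $\Lambda$. A perfect complex $T$ is \textit{pretilting} if $\Ext^p(T,T)=0$ for $p\neq 0$. Let $R=\End(T)$. By \cite{kel} the functor $\Psi=\RHom(T,-)\colon\DD(X)\to\DD(R)$ has a fully faithful left adjoint $\Phi$ with $\Phi(R)=T$. The image of $\Phi$ is the localizing subcategory generated by $T$, and $\Psi$ sends $\D(X)$ to $\D(R)$. We will use three standard properties of these functors.
\begin{enumerate}
\item[(a)] The object $\Phi(M)$ is perfect if and only if $M$ is perfect, because the perfect objects are the compact ones.
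\item[(b)] There is an integer $b$ such that, for every finitely generated module $M$, the cohomology sheaves of $\Phi(M)$ are coherent and vanish in degrees greater than $b$. This is seen by taking a free resolution of $M$.
\item[(c)] If $X$ is defined over $\Lambda$ and $R$ is free over $\Lambda$, then $\Phi$ and $\Psi$ commute with base change. Indeed, $\Psi$ does, and pull-back respects the localizing subcategories generated by $T$ and by its pull-back.
\end{enumerate}

\begin{defn}
A sequence $T_1,\dots,T_m$ of pretilting complexes on $X$, with associated algebras $R_i$ and functors $\Phi_i,\Psi_i$, is \textit{absorbing} if
\begin{enumerate}
\item[(A1)] $\RHom(T_j,T_i)=0$ for $j>i$;
\item[(A2)] $\Phi_i(\D(R_i))\subset\D(X)$ for all $i$;
\item[(A3)] every $F\in\D(X)$ such that $\Psi_i(F)=0$ for all $i$ is perfect.
\end{enumerate}
\end{defn}

Given an absorbing sequence and $F\in\D(X)$, we put $F_m=F$ and define $F_{m-1},\dots,F_0$ by the triangles
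\begin{equation}\label{tower}
\Phi_i\Psi_i(F_i)\to F_i\to F_{i-1}.
\end{equation}
All terms lie in $\D(X)$ by (A2). We have $\Psi_j(F_{i-1})=0$ for $j\geqslant i$ by (A1), so $F_0$ is perfect by (A3).

\begin{lemma}\label{ksodabs}
If a projective scheme $X$ over $\kk$ has a KSOD, then it has an absorbing sequence.
\end{lemma}
\begin{proof}
Let $\theta_i\colon\D(R_i)\to\D(X)$ be the embeddings in (\ref{ksod}) and let $T_i=\theta_i(R_i)$. Since $\theta_i$ has a right adjoint, $\Ext^\bullet(T_i,\O_x)$ is finite dimensional for every closed point $x$. Thus $T_i$ is perfect. It is pretilting, and (A1) holds.

For $M\in\D(R_i)$ let $C(M)$ be the cone of $\Phi_i\Psi_i\theta_i(M)\to\theta_i(M)$. This is the projection of $\theta_i(M)$ to the right orthogonal of $T_i$ in $\DD(X)$, so $C$ is an exact functor, and $C(R_i)=0$. For a module $M$ with syzygies $\Omega^jM$ we get $C(M)\cong C(\Omega^jM)[j]$. By (b) the values of $C$ on the finitely many simple modules are bounded above, so there is one upper bound for its values on all modules. Letting $j$ grow, we find that $C(M)=0$. As $\Psi_i\theta_i(M)\cong M$ for a module $M$, this gives $\Phi_i(M)\cong\theta_i(M)$, and (A2) follows.

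Finally, if $\Psi_i(F)=0$ for all $i$, then $F$ is right orthogonal to the images of all $\theta_i$. Hence $F\in\cA$, which proves (A3).
\end{proof}

\subsection{Singularity categories of nodes}
Let $X$ be a projective variety of dimension $n$ over $\kk$ whose singular points are nodes. For a node $x$ let $\cC_x=\Dsg(\widehat\O_{X,x})$. The natural functor
\begin{equation}\label{complete}
\Dsg(X)\to\prod_x\cC_x
\end{equation}
is fully faithful by \cite[\S2]{orl}. By Kn\"orrer periodicity \cite{kno} every object of $\cC_x$ is a direct sum of indecomposable objects. If $n$ is even, there is one indecomposable object and $K_0(\cC_x)=\ZZ/2$. If $n$ is odd, there are two, which are exchanged by the shift, and $K_0(\cC_x)=\ZZ$.

\begin{lemma}\label{nodes}
Assume that the nodal variety $X$ has an absorbing sequence.

(i) The map $G_0(X)\to\bigoplus_xK_0(\cC_x)$ is surjective.

(ii) If $X$ has exactly one node, then for some $i$ the Cartan matrix of $R_i$ has determinant $\pm2$ when $n$ is even, and determinant $0$ when $n$ is odd.
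\end{lemma}
\begin{proof}
Fix $i$ and omit it from the notation. Let $P\in\Dp(X)$ and $M\in\D(R)$. Truncating a free resolution of $M$ gives, for all large $j$, a triangle $M'\to M\to M''[j]$ in which $M'$ is perfect and $M''$ is a module. By (b) we have $\Hom(P,\Phi(M'')[j])=0$ for $j\gg0$, so every map $P\to\Phi(M)$ factors through some $\Phi(M')$. Together with (a), this is Verdier's criterion for $\Dsg(R)\to\Dsg(X)$ to be fully faithful.

Next we show that $\Dsg(R)$ is idempotent complete. Since $X$ is Gorenstein, the group $\Ext^p(M,R)=\Ext^p(\Phi(M),T)$ vanishes for $p\gg0$. Thus every object of $\Dsg(R)$ is a shift of a module $M$ with $\Ext^{>0}(M,R)=0$. Its endomorphism ring in $\Dsg(R)$ is the colimit of the stable endomorphism rings of the $\Omega^jM$; see \cite{kv}. The transition maps are surjective because $\Ext^1(\Omega^jM,R)=0$. So this ring is a quotient of the finite dimensional algebra $\End_R(M)$. Its idempotents lift to $\End_R(M)$ and therefore split.

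It follows that (\ref{complete}) identifies each $\Dsg(R_i)$ with a triangulated subcategory of $\prod_x\cC_x$ that is closed under direct summands. Such a subcategory is the product of some of the factors. Applying (\ref{tower}) to $F=\O_x$, whose image in $\cC_x$ is not zero, we see that every factor occurs for some $i$. This proves (i). It also proves (ii), since $K_0(\Dsg(R_i))$ is the cokernel of the Cartan map $K_0(R_i)\to G_0(R_i)$.
\end{proof}

\subsection{Clifford algebras}
Let $V$ be a vector space of dimension $N$ and let $L\subset\Sym^2V^\vee$ be a subspace of dimension $c\in\{1,2\}$, where $N>2c$. It defines a quadratic form $q$ on $V\otimes\O_{\P(L)}$ with values in $\O(1)$. The graded pieces of its Clifford algebra are
\[
\B_0\cong\O\oplus(\textstyle\bigwedge^2V\otimes\O(-1))\oplus\cdots,\qquad
\B_1\cong (V\otimes\O)\oplus(\textstyle\bigwedge^3V\otimes\O(-1))\oplus\cdots,
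\]
and $\B_{j+2}=\B_j(1)$.

\begin{thm}[{\cite[Theorem 5.5]{kuz}}]\label{kuzthm}
If the base locus $X\subset\P(V)$ of $L$ has codimension $c$, then there is an admissible semiorthogonal decomposition
\[
\D(X)=\langle\O_X(1-\iota),\dots,\O_X,\D(\P(L),\B_0)\rangle,\qquad \iota=N-2c.
\]
\end{thm}

No smoothness is required here. In \cite{kuz} the line bundles $\O_X(1),\dots,\O_X(\iota)$ stand on the right. On a Gorenstein projective scheme, a SOD in which all components but one consist of perfect complexes is admissible, and its last component can be moved to the front by tensoring with $\omega_X$; see \cite[Lemma 2.15]{kps} and \cite[Lemma 2.9]{xie}. This gives the form stated above.

Let $c=2$. A \textit{tilting object} over $\B_0$ is a compact generator $T$ of $\DD(\P^1,\B_0)$ with $\Ext^p(T,T)=0$ for $p\neq0$. It gives an equivalence
\begin{equation}\label{tilteq}
\D(\P^1,\B_0)\cong\D(\End(T)).
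\end{equation}
Indeed, the unbounded categories are equivalent by \cite{kel}. By Beilinson's theorem on $\P^1$, the object $G=\B_0\oplus\B_0(1)$ is a compact generator, and $F$ is bounded coherent if and only if $\Ext^\bullet(G,F)$ is finite dimensional. This condition does not depend on the choice of the compact generator.

We will also need the following local computation. Let $q=q'\perp h$ be a quadratic form on a free module over a commutative $\kk$-algebra, where $h$ is hyperbolic of rank $2m>0$. Let $C=C_0\oplus C_1$ be the Clifford algebra of $q$, with indices taken modulo $2$. Choose bases $w_i$ and $w_i^*$ of complementary isotropic submodules for $h$ such that $w_iw_j^*+w_j^*w_i=\delta_{ij}$. Then $\varepsilon=\prod_iw_iw_i^*$ is an idempotent of $C_0$, and $\varepsilon C=w_1\cdots w_mC$.

\begin{lemma}\label{morita}
The $C_0$-module $\varepsilon C_0\oplus\varepsilon C_1$ is a projective generator, and left multiplication gives isomorphisms $C_{b-a}(q')\cong\Hom_{C_0}(\varepsilon C_a,\varepsilon C_b)$.
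\end{lemma}
\begin{proof}
The odd element $w_1+w_1^*$ is invertible, so $C_0$-modules are equivalent to $\ZZ/2$-graded $C$-modules. The algebra $C$ is the graded tensor product of $C(q')$ and the matrix algebra $C(h)$, in which $\varepsilon$ has rank $1$. Hence $C\varepsilon C=C$ and $\varepsilon C\varepsilon\cong C(q')$.
\end{proof}

\section{Deformations and Monodromy}\label{defsec}

In this section $\cX$ is a flat projective scheme over $\Lambda$ with closed fiber $X$ and geometric generic fiber $X_{\bK}$. We assume that $X$ has an absorbing sequence $T_1,\dots,T_m$. For a finite extension $K'$ of $K$ we let $\Lambda'\cong\kk[[t']]$ be the normalization of $\Lambda$ in $K'$. The closed fiber of $\cX_{\Lambda'}$ is again $X$.

\begin{prop}\label{deform}
The $T_i$ lift to an absorbing sequence $\cT_1,\dots,\cT_m$ on $\cX$. The algebra $\cR_i=\End(\cT_i)$ is free over $\Lambda$, and $\cR_i/t\cR_i\cong R_i$. The pull-backs of the sequence to every $\cX_{\Lambda'}$ and to $X_{\bK}$ are absorbing.
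\end{prop}
\begin{proof}
The obstructions to lifting $T_i$ over the rings $\Lambda/t^j$ lie in $\Ext^2(T_i,T_i)=0$, and a compatible system of lifts comes from a complex $\cT_i$ on $\cX$; see \cite[Theorem 3.1.1 and Proposition 3.6.1]{lie}.

Every closed point of $\cX$ lies on $X$. By Nakayama's lemma, a bounded above complex on $\cX$ with coherent cohomology is bounded if its restriction to $X$ is bounded, and is perfect if its restriction to $X$ is perfect. In particular $\cT_i$ is perfect. Then $\RHom(\cT_j,\cT_i)$ is a perfect complex of $\Lambda$-modules whose fiber is $\RHom(T_j,T_i)$. This shows that $\cT_i$ is pretilting, that $\cR_i$ is as claimed, and that (A1) holds.

Let $M\in\D(\cR_i)$. By (c) the restriction of $\Phi_i(M)$ to $X$ is $\Phi_i(M\otimes_\Lambda\kk)$, which is bounded. Hence $\Phi_i(M)$ is bounded, and (A2) holds. If $\cF\in\D(\cX)$ is annihilated by all $\Psi_i$, then so is $\cF|_X\in\D(X)$. Hence $\cF|_X$ and $\cF$ are perfect, and (A3) holds. The same argument applies to $\cX_{\Lambda'}$.

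Every object of $\D(\cR_i\otimes\bK)$ or of $\D(X_{\bK})$ is the base change of a bounded coherent object defined over some $\Lambda'$. This gives (A2) on $X_{\bK}$. Suppose that $F=\cF_{\bK}$ is annihilated by all $\Psi_i$. Since the triangles (\ref{tower}) commute with base change, $F$ is isomorphic to the pull-back of the perfect complex $\cF_0$. This gives (A3) on $X_{\bK}$.
\end{proof}

\begin{cor}\label{generize}
Consider a flat projective family over an irreducible variety $S$. Suppose that the fiber over some closed point has an absorbing sequence. Then there is a $\bK$-point of $S$, lying over the generic point, whose fiber has an absorbing sequence.
\end{cor}
\begin{proof}
After a resolution we may assume that $S$ is smooth. Send a system of local parameters at the given point to elements of $t\Lambda$ that are algebraically independent over $\kk$. This defines a map $\Spec\Lambda\to S$ which sends the generic point to the generic point. Now apply Proposition \ref{deform}.
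\end{proof}

From now on we assume that $X_{\bK}$ is smooth. Let $\sigma$ be a topological generator of $\Gal(\bK/K)\cong\widehat\ZZ$. Let $\Xi$ be the set of isomorphism classes of indecomposable direct summands of the complexes $\cT_{i,\bK}$. It is finite, and $\sigma$ permutes it.

\begin{prop}\label{perm}
The classes $\ch(P)$, $P\in\Xi$, are linearly independent, and $\sigma$ acts trivially on the quotient of $H_{\alg}(X_{\bK})$ by their span. In particular, the characteristic polynomial of $\sigma$ on $H_{\alg}(X_{\bK})$ is a product of polynomials of the form $x^d-1$.
\end{prop}
\begin{proof}
The indecomposable summands of $\cT_{i,\bK}$ correspond to the simple $\cR_i\otimes\bK$-modules $L$. Let $P$ be an indecomposable summand of $\cT_{j,\bK}$. If $j>i$, then $\chi(P,\Phi_i(L))=0$. If $j=i$, this number is $1$ when $P$ corresponds to $L$, and $0$ otherwise. The linear independence follows from the Riemann--Roch theorem.

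Since $X_{\bK}$ is smooth, (A2) and (a) show that every object of $\D(\cR_i\otimes\bK)$ is perfect. So the Chern character of its image under $\Phi_i$ lies in the span of the $\ch(P)$. Let $F\in\D(X_{\bK})$ and write $F=\cF_{\bK}$ with $\cF\in\D(\cX_{\Lambda'})$. By (\ref{tower}), modulo this span, $\ch(F)$ equals the restriction of $\ch(\cF_0)\in H(\cX_{\Lambda'})$, where $\cF_0$ is perfect. Proper base change gives $H(\cX)\cong H(\cX_{\Lambda'})\cong H(X)$. Thus the restricted class comes from $\cX$ and is fixed by $\sigma$.
\end{proof}

Now suppose that $\cX$ is regular and that $X$ has dimension $n\geqslant1$ and exactly one singular point, which is a node. Let $\delta\in H^n(X_{\bK},\QQ_\ell)$ be the vanishing cycle. We recall two facts from \cite[\S4]{del}. The image of $\sigma-1$ on the cohomology of $X_{\bK}$ is contained in $\QQ_\ell\delta$. If $\delta\neq0$, then the specialization map $H^p(X,\QQ_\ell)\to H^p(X_{\bK},\QQ_\ell)$ is injective for all $p$.

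\begin{prop}\label{onenode}
In this situation, $\delta\in H_{\alg}(X_{\bK})$ if $n$ is even, and $\delta=0$ if $n$ is odd.
\end{prop}
\begin{proof}
Choose $i$ as in Lemma \ref{nodes} (ii), and omit it from the notation. Since $\cX$ is regular, (A2) and (a) show that every finitely generated $\cR$-module is perfect. Every finitely generated $\cR_K$-module is the generic fiber of such a module. Hence $\cR_K$ has finite global dimension, and the map
\[
\rho\colon K_0(R)\cong K_0(\cR)\to K_0(\cR_K)
\]
is surjective. The first isomorphism comes from lifting idempotents. The map $\rho$ preserves Euler forms, because the homomorphisms between two finitely generated projective $\cR$-modules form a free $\Lambda$-module.

The Euler form on $K_0(R)$ is given by the Cartan matrix of $R$. The group $K_0(\cR_K)$ has a basis of indecomposable projective modules and a basis of simple modules $L$. Pairing these two bases, we see that the determinant of its Euler form is
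\begin{equation}\label{detK}
\pm\prod_L\dim_K\End(L)\neq0.
\end{equation}

Let $n$ be even. The Euler form on $K_0(R)$ has determinant $\pm2$, so $\rho$ is injective and hence an isometry. By (\ref{detK}) there is a simple module $L$ such that $\End(L)$ is a quadratic extension of $K$. Then $L\otimes\bK$ is the sum of two non-isomorphic simple modules, which are exchanged by $\sigma$. So $\sigma$ moves some $P\in\Xi$. By Proposition \ref{perm} the algebraic class $(\sigma-1)\ch(P)$ is not zero, and it is a multiple of $\delta$.

Let $n$ be odd. The Euler form on $K_0(R)$ is degenerate, so by (\ref{detK}) there is a class $\xi\neq0$ in the kernel of $\rho$. Its image $e=\Phi(\xi)\in K_0(\cX)$ vanishes on $X_{\bK}$. Suppose that $\delta\neq0$. Then the specialization map is injective, so $\ch(e|_X)=0$ in $H(X)$. By the Riemann--Roch theorem, $\chi(e|_X,f_*\O_Z)=0$ for every morphism $f\colon Z\to X$ from a smooth projective variety. The classes of the complexes $f_*\O_Z$ generate $G_0(X)$. Therefore $\chi(\xi,L)=\chi(e|_X,\Phi(L))=0$ for all simple $R$-modules $L$. This contradicts $\xi\neq0$.
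\end{proof}

Recall that the \textit{vanishing cohomology} of a smooth hyperplane section is the span of the vanishing cycles of a Lefschetz pencil. It is the kernel of the Gysin map in the middle degree.

\begin{thm}\label{vanthm}
Let $Y\subset\P^r$ be a smooth projective variety of dimension $n+1\geqslant2$ that is not contained in a hyperplane. Suppose that some singular hyperplane section of $Y$ has a KSOD or, more generally, an absorbing sequence. Then the vanishing cohomology of every smooth hyperplane section lies in the span of the classes of algebraic cycles. In particular, it is zero if $n$ is odd.
\end{thm}
\begin{proof}
If the dual variety $Y^\vee$ is not a hypersurface, then a general pencil has no singular members and there is nothing to prove. So assume that $Y^\vee$ is a hypersurface. It is irreducible, and its general point is a section with exactly one node. By Lemma \ref{ksodabs} and Corollary \ref{generize}, there is a section $X$ over $\kk'=\bK$ that lies over the generic point of $Y^\vee$ and has an absorbing sequence.

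The field $\kk'$ has infinite transcendence degree over $\kk$. Choose a second hyperplane over $\kk'$ whose coefficients are algebraically independent over the field generated by $\kk$ and the coefficients of $X$. Every line in the dual projective space meets $Y^\vee$, so the two hyperplanes span a pencil that is generic over $\kk$. In particular it is a Lefschetz pencil.

Apply Proposition \ref{onenode}, over $\kk'$, to the completion of this pencil at the member $X$. We find that one vanishing cycle lies in the span of the algebraic classes on the geometric generic fiber. This span is stable under monodromy, and all vanishing cycles are conjugate up to sign \cite[Th\'eor\`eme 5.4]{del}. So the claim holds for the geometric generic hyperplane section, and by specialization it holds for all smooth ones.
\end{proof}

\begin{cor}\label{multideg}
Let $X$ be a singular complete intersection of dimension $n\geqslant1$, defined by equations of degree at least $2$. If $X$ has a KSOD, then it is a quadric, a cubic surface, or an even dimensional intersection of two quadrics.
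\end{cor}
\begin{proof}
Let $S$ be the space of systems $(f_1,\dots,f_c)$, of the same degrees as the equations of $X$, that define a singular scheme of dimension $n$. The systems that vanish and have Jacobian rank less than $c$ at a given point form an irreducible variety, and hence $S$ is irreducible. For a general member of $S$ the scheme $Y=\{f_1=\dots=f_{c-1}=0\}$ is smooth.

By Lemma \ref{ksodabs} and Corollary \ref{generize}, after enlarging the field, there is such a member with an absorbing sequence. We apply Theorem \ref{vanthm} to $Y$, embedded by $\O_Y(\deg f_c)$. It shows that some smooth complete intersection with the multidegree of $X$ has primitive cohomology spanned by algebraic classes. By the computation of the Hodge levels of complete intersections in \cite[Expos\'es XI and XIX]{sga}, this happens only in the three cases listed.
\end{proof}

\section{Geometry of Pencils of Quadrics}\label{geosec}

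For the rest of the paper $n\geqslant4$ is even, and $V$ has odd dimension $N=n+3$. We describe a pencil by a pair $(A,B)$ of quadratic forms on $V$, and we use the normal forms of Weierstrass and Kronecker \cite[Chapter XII]{gan}. A point of the base locus is singular exactly when it lies in the kernel of a member of the pencil.

Two types of pencils will play a special role. In both of them $\lambda_1,\dots,\lambda_{n-1}$ are distinct and non-zero. The first type is
\begin{equation}\label{type1}
A=x_3^2+x_4^2+\sum\lambda_iz_i^2,\qquad B=x_1^2+x_2^2+x_3^2+x_4^2+\sum z_i^2,\qquad\lambda_i\neq1.
\end{equation}
It has two members of corank $2$, and the other roots of $\Delta$ are simple. The base locus has exactly four singular points, two on the singular line of each of these members. They are nodes, because the tangent cone at each of them is the non-degenerate form of rank $n+1$ induced by that member. The second type is
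\begin{equation}\label{type2}
A=2x_1x_2+\sum\lambda_iz_i^2,\qquad B=2x_1x_3+x_2^2+x_4^2+\sum z_i^2.
\end{equation}
Its Segre symbol is $[(3,1),1,\dots,1]$. The only singular point of the base locus is the point where all coordinates other than $x_3$ vanish. If we set $x_3=1$ and eliminate $x_1$ using $B=0$, then we obtain the local equation
\begin{equation}\label{d4}
-x_2(x_2^2+x_4^2)+\sum(\lambda_i-x_2)z_i^2=0.
\end{equation}
This is a singularity of type $D_4$.

\begin{prop}\label{limits}
A pencil with $\mu\geqslant4$ belongs to an irreducible family of pencils whose general member is of type (\ref{type1}) or of type (\ref{type2}), up to the choice of coordinates and of a basis of the pencil.
\end{prop}
\begin{proof}
Let $D\subset\Sym^2V^\vee$ be the irreducible variety of forms of corank at least $2$. Suppose first that the pencil has two distinct members in $D$. Then it is given by a point of $D\times D$. For a general point of $D\times D$, the discriminant has double roots at the two given members and simple roots elsewhere. Indeed, this condition is open, and it is satisfied by (\ref{type1}). All elementary divisors of such a pencil are linear, so it is of type (\ref{type1}).

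Otherwise the pencil has exactly one member in $D$, and it is given by a point of
\[
S=\{(A,B)\in D\times\Sym^2V^\vee \mid t^4\text{ divides }\det(A+tB)\}.
\]
We claim that $S$ is irreducible. Since $t^2$ divides $\det(A+tB)$ whenever $A\in D$, every component of $S$ has codimension at most $2$ in $D\times\Sym^2V^\vee$. The locus where $\corank A\geqslant3$ has codimension $3$. So does the locus where $\corank A=2$ and $B|_{\ker A}=0$. Therefore the open subset $S^\circ\subset S$ where $\corank A=2$ and $B|_{\ker A}\neq0$ is dense.

On $S^\circ$ the vanishing of the coefficient of $t^2$ means that $B|_{\ker A}$ has rank $1$. Let $v$ span its kernel, so that $B(v,-)$ is a linear form on $V/\ker A$. Taking a Schur complement, we find that the coefficient of $t^3$ vanishes if and only if $B(v,-)$ is isotropic for the form on $(V/\ker A)^\vee$ that is dual to $A$. This form has rank $N-2\geqslant3$, so its zero locus is irreducible. Hence the fibers of the map $(A,B)\mapsto(A,[v])$ on $S^\circ$ are irreducible. The map is equivariant for $\mathrm{GL}(V)$, and its image is a single orbit. This proves the claim.

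Consider the points of $S^\circ$ for which $\Delta$ has a root of order exactly $4$ at $A$ and simple roots elsewhere. They form an open set, which contains (\ref{type2}) and is therefore dense in $S$. At such a point $B|_{\ker A}$ has rank $1$, so the elementary divisors at $A$ are $t^3$ and $t$. Thus the pencil is of type (\ref{type2}).
\end{proof}

\section{Derived Categories of Singular Complete Intersections}\label{dersec}

By Corollary \ref{multideg} it remains to study a complete intersection $X\subset\P(V)$ of two quadrics of even dimension $n$. We first exclude the case $\mu(X)\geqslant4$. Then we construct a tilting object over $\B_0$ when $\mu(X)\leqslant3$, treating the cases $\Delta\neq0$ and $\Delta=0$ separately.

We begin with the structure of $\B_0$ when $\Delta\neq0$. Since $N$ is odd, the generic fiber of $\B_0$ is central simple, and by Tsen's theorem it is a matrix algebra over $\kk(\P^1)$. Let $U$ be its simple right module. Over the completed local ring $\widehat\O_x\cong\Lambda$ of a point $x\in\P^1$, the form $q$ can be diagonalized and all units are squares. If $\corank q_x\leqslant1$, we get
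\begin{equation}\label{local1}
q\cong\langle t^e\rangle\perp h,\qquad e=\ord_x\Delta,
\end{equation}
where $h$ is hyperbolic. By Lemma \ref{morita} the completion $\widehat\B_{0,x}$ is then Morita equivalent to
\begin{equation}\label{eichler}
\begin{pmatrix}\Lambda&\Lambda\\ t^e\Lambda&\Lambda\end{pmatrix},
\end{equation}
which is hereditary for $e\leqslant1$.

\begin{prop}\label{exclude}
If $\mu(X)\geqslant4$, then $X$ has no KSOD.
\end{prop}
\begin{proof}
We restrict the family in Proposition \ref{limits} to the open set where the base locus has dimension $n$, so that it becomes flat. By Lemma \ref{ksodabs} and Corollary \ref{generize}, it is enough to show that $X$ has no absorbing sequence when its pencil is of type (\ref{type1}) or (\ref{type2}).

Suppose that the pencil is of type (\ref{type1}). The group $G_0(\P^1,\B_0)$ is generated by one module with generic fiber $U$ and by the simple torsion modules. Away from the two points of corank $2$, the simple modules are perfect by (\ref{eichler}). At a point of corank $2$ the kernel of $q_x$ generates a nilpotent ideal of the Clifford algebra. The corresponding quotient of the fiber of $\B_0$ is the even Clifford algebra of a non-degenerate form of odd rank, which is a matrix algebra. So there is exactly one simple module at each of these two points.

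The embedding of $\D(\P^1,\B_0)$ in Theorem \ref{kuzthm} has a right adjoint. As in the proof of Lemma \ref{ksodabs}, it therefore sends perfect objects to perfect complexes. It follows that the cokernel of $K_0(X)\to G_0(X)$ is generated by three elements. On the other hand, $X$ has four nodes. If $X$ had an absorbing sequence, then this cokernel would map onto $(\ZZ/2)^4$ by Lemma \ref{nodes} (i), which is impossible.

Suppose that the pencil is of type (\ref{type2}). Let $\cX=\{A+tA'=B=0\}$, where $A'$ is a quadratic form that does not vanish at the singular point of $X$. Then $\cX$ is regular and $X_{\bK}$ is smooth. The cohomology of $X_{\bK}$ is spanned by algebraic classes \cite[Chapter 3]{reid}.

To compute the action of $\sigma$ we may assume that $\kk=\mathbb C$, by the Lefschetz principle and the comparison theorem \cite[Expos\'e XIV]{sga}. By the exact sequence of vanishing cycles, the eigenvalues other than $1$ of $\sigma$ on $H(X_{\bK})$ are those of the Milnor monodromy of (\ref{d4}). This singularity is the sum of a binary cubic and $n-1$ squares, and its Jacobian ring has a basis in degrees $j=0,1,1,2$. Hence the eigenvalues are
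\[
\exp 2\pi\sqrt{-1}\left(\frac{j+2}{3}+\frac{n-1}{2}\right),\qquad j=0,1,1,2;
\]
see \cite{mo}. As $n$ is even, they are the two primitive sixth roots of unity and $-1$ taken twice. No primitive cube root of unity occurs. But if $x^d-1$ vanishes at a primitive sixth root of unity, then it also vanishes at the cube roots of unity. So $X$ has no absorbing sequence by Proposition \ref{perm}.
\end{proof}

We turn to the construction of tilting objects. All modules below are coherent right $\B_0$-modules. If $P$ is locally projective, then $\Ext^p(P,F)=H^p(\P^1,\sHom(P,F))$. In particular the functor $\Ext^1(P,-)$ is right exact and vanishes on torsion modules, and the higher $\Ext$ groups are zero.

\begin{lemma}\label{bongartz}
Assume that $\Delta\neq0$ and that there is a locally projective module $P\neq0$ with $\Ext^1(P,P)=0$. Then there is a tilting object over $\B_0$.
\end{lemma}
\begin{proof}
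Let $G=\B_0(a)\oplus\B_0(a+1)$, where $a$ is so large that $\sHom(P,G)$ is globally generated. The generic fiber of $\B_0$ is simple, so the evaluation map $\Hom(P,G)\otimes P\to G$ has torsion cokernel. Let
\[
0\to P^{\oplus d}\to E\to G\to0
\]
be an extension whose $d$ components span $\Ext^1(G,P)$. Then the map $\Hom(P^{\oplus d},P)\to\Ext^1(G,P)$ is surjective, and hence $\Ext^1(E,P)=0$.

The module $T=P\oplus E$ is locally projective, and it is a compact generator because $G$ is one. We have $\Ext^1(T,P)=0$. The evaluation map then gives $\Ext^1(T,G)=0$, and the extension gives $\Ext^1(T,E)=0$. Thus $T$ is tilting.
\end{proof}

\begin{prop}\label{regular}
If $\Delta\neq0$ and $\mu(X)\leqslant3$, then there is a tilting object over $\B_0$.
\end{prop}
\begin{proof}
We first construct an $\O_{\P^1}$-order $\cE$ in $\M_2(\kk(\P^1))$ with two properties:
\begin{enumerate}
\item $H^1(\P^1,\cE)=0$;
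\item for every $x\in\P^1$ there is a finitely generated projective $\widehat\B_{0,x}$-module $P_x$ with $\End(P_x)\cong\widehat\cE_x$.
\end{enumerate}
At a point of corank at most $1$ we use (\ref{local1}) and take $P_x=(\varepsilon C_0)^{\oplus2}$. Its endomorphism ring is $\M_2(\widehat\O_x)$ by Lemma \ref{morita}. So if there are no other points, we can take $\cE=\M_2(\O_{\P^1})$.

Otherwise there is exactly one point $x_0$ of corank at least $2$, since each such point contributes at least $2$ to (\ref{mu}). Choose an affine coordinate $t$ that vanishes at $x_0$. The positive exponents in a diagonalization of $q$ at $x_0$ are $(1,1)$, $(2,1)$ or $(1,1,1)$. Accordingly $q\cong q'\perp h$ over $\widehat\O_{x_0}$, where $h$ is hyperbolic and $q'$ is one of the ternary forms
\[
ty_1^2+ty_2^2+y_3^2,\qquad ty_1^2+2ty_2y_3+y_3^2,\qquad ty_1^2+ty_2^2+ty_3^2.
\]
We take $P_{x_0}=\varepsilon C_0$, whose endomorphism ring is $C_0(q')$.

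Each of these three forms has degree at most $1$ in $t$. So it extends to a form on $\O_{\P^1}^{\oplus3}$ with values in $\O(1)$, which is non-degenerate for $t\neq0,\infty$. The even Clifford algebra of the extended form is
\[
\cE'\cong\O\oplus\O(-1)^{\oplus3}.
\]
By Tsen's theorem $\cE'$ is an order in $\M_2(\kk(\P^1))$. Let $\cE\supset\cE'$ be an order that is maximal at $\infty$ and agrees with $\cE'$ elsewhere. Then $\widehat\cE_{x_0}\cong C_0(q')$, and $\widehat\cE_x\cong\M_2(\widehat\O_x)$ for $x\neq x_0$. This gives (2). Property (1) holds because $H^1(\P^1,\cE')=0$ and $\cE/\cE'$ is a torsion sheaf.

Now identify $\M_2(\kk(\P^1))$ with $\End(U^{\oplus2})$, and fix a torsion free module $M$ with generic fiber $U^{\oplus2}$. Outside a finite set of points, $M$ is locally projective and $\sEnd(M)=\cE$. Let $x$ be a point of this finite set. By (2) we can embed $P_x$ as a lattice in the completion of $U^{\oplus2}$ at $x$. By the Skolem--Noether theorem we can choose the embedding so that $\End(P_x)$ is equal to $\widehat\cE_x$. Replacing the completions of $M$ at these points by the lattices $P_x$, we obtain a locally projective module $P$ with $\sEnd(P)=\cE$. Then $\Ext^1(P,P)=0$ by (1), and Lemma \ref{bongartz} applies.
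\end{proof}

When $\Delta=0$, the generic fiber of $\B_0$ is not semisimple, and we write down a tilting complex directly.

\begin{prop}\label{kronecker}
If $\Delta=0$ and $\mu(X)\leqslant3$, then there is a tilting object over $\B_0$.
\end{prop}
\begin{proof}
Every member of the pencil has corank exactly $1$. So its Kronecker normal form has one singular block and no regular part:
\[
q=\sum_{i=1}^mx_i(sy_{i-1}+ty_i),\qquad N=2m+1.
\]
Write $V=W\oplus W'$, where the $x_i$ are coordinates on $W$ and the $y_i$ are coordinates on $W'$. The pairing $W'\otimes\O\to W^\vee\otimes\O(1)$ is surjective. Its kernel $\cK\cong\O(-m)$ is the kernel of $q$. Locally on $\P^1$, the form $q$ is the orthogonal sum of the zero form on $\cK$ and a hyperbolic form in which $W\otimes\O$ is maximal isotropic.

Let $w_1,\dots,w_m$ be a basis of $W$, and let $\cI_j=w_1\cdots w_m\B_j\subset\B_{m+j}$. Note that $\cI_{j+2}=\cI_j(1)$. By Lemma \ref{morita} the module $\cI_0\oplus\cI_1$ is locally a projective generator, we have $\sEnd(\cI_j)=\O$, and left multiplication gives $\cK\cong\sHom(\cI_j,\cI_{j+1})$. The composition of two such multiplications is zero because $q|_{\cK}=0$.

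Put $P=\cI_1$ and $P'=\cK\otimes\cI_0$, and let $\phi\colon P'\to P$ be the multiplication map. Then
\[
\sHom(P',P)=\O\cdot\phi,\qquad \sHom(P,P')\cong\cK^{\otimes2}(-1)\cong\O(-N),
\]
and the composition of $\phi$ with any local map $P\to P'$ is zero. For the cone $E$ of $\phi$ this gives
\[
R\sHom(E,P)=0,\qquad R\sHom(P',E)=0,\qquad R\sHom(P,E)\cong\O\oplus\O(-N)[1].
\]
The second equality implies that $R\sHom(E,E)\cong R\sHom(P,E)$.

Let $T=P\oplus P(1)\oplus E\oplus E(1)$. It is a compact generator by Beilinson's theorem on $\P^1$. The complex $\RHom(T,T)$ is a direct sum of complexes $R\Gamma(\O(a))$ and $R\Gamma(\O(a-N))[1]$ with $a\in\{-1,0,1\}$. All of them are concentrated in degree $0$, so $T$ is tilting.
\end{proof}

\begin{thm}\label{mainthm}
Let $X$ be a singular complete intersection of dimension $n\geqslant 3$ in a projective space, defined by equations of degree at least $2$. Then $X$ has a Kawamata type semiorthogonal decomposition if and only if

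(i) $X$ is a quadric, or

(ii) $n$ is even, $X$ is an intersection of two quadrics, and $\mu(X)\leqslant 3$.

In both cases there are a finite dimensional algebra $R$ and an admissible semiorthogonal decomposition
\[
\D(X)=\langle \O_X(1-\iota),\dots,\O_X(-1),\O_X,\D(R)\rangle,
\]
where $\omega_X\cong\O_X(-\iota)$.
\end{thm}
\begin{proof}
If $X$ has a KSOD, then (i) or (ii) holds by Corollary \ref{multideg} and Proposition \ref{exclude}.

Conversely, in case (i) Theorem \ref{kuzthm} is the required decomposition, with $R$ the even Clifford algebra of the quadric. In case (ii) Proposition \ref{regular} or Proposition \ref{kronecker} gives a tilting object $T$ over $\B_0$. By Theorem \ref{kuzthm} and (\ref{tilteq}) we obtain the decomposition with $R=\End(T)$.
\end{proof}

\end{document}
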